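\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}

\newcommand{\sm}{\setminus}
\newcommand{\sd}{\bigtriangleup}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SA}{\mathscr{A}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\SI}{\mathscr{I}}
\newcommand{\SP}{\mathscr{P}}
\newcommand{\SR}{\mathscr{R}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Fin}{\mathtt{Fin}}
\newcommand{\Ctble}{\mathtt{Ctble}}
\newcommand{\set}[2]{\{#1\mid #2\}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\CSN}{CSN}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\title{A triviality test for automorphisms of $\SP(\lambda)/\SI_\kappa$}
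\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Larson and McKenney that an automorphism of
  $\SP(2^\kappa)/\SI_{\kappa^+}$ is trivial as soon as its restrictions to the sets of size $\kappa^+$ are.
  The proof rests on a test for triviality which looks at only $\kappa$ many sets at a time, and it applies to
  densely trivial automorphisms modulo any $\kappa^+$-complete ideal. The same test gives short proofs of their
  theorems on $\SP(\RR)/\Ctble$ and $\SP(\RR)/\Fin$ under fragments of Martin's Axiom.
\end{abstract}

\maketitle

\section{Introduction}

An automorphism of a quotient Boolean algebra $\SP(X)/\SI$ is called trivial when it comes from a map on the
points of $X$. Whether $\SP(\omega)/\Fin$ has any other automorphisms is independent of ZFC. It has many under
the Continuum Hypothesis, by Rudin \cite{Rudin}, and none in a model built by Shelah \cite{Shelah}, or under
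$\mathrm{OCA}+\MA_{\aleph_1}$, by Veli\v ckovi\'c \cite{Velickovic}.

Larson and McKenney \cite{LM} took up the problem for uncountable $X$ and the ideals $\SI_\mu=[X]^{<\mu}$. Their
main results are the following; the cardinals $\zz$ and $\CSN(\mathbf{\Delta}^1_1)$ are defined in Sections
\ref{sec:ctble} and \ref{sec:fin}.

\begin{theorem*}[{\cite[Theorem 3.4, Corollary 5.9, Theorem 4.4]{LM}}]\leavevmode
  \begin{enumerate}[\upshape(A)]
    \item For infinite $\kappa$, if an automorphism of $\SP(2^\kappa)/\SI_{\kappa^+}$ is trivial on each set of
    size $\kappa^+$, then it is trivial.
    \item If $\zz>\aleph_1$, then all automorphisms of $\SP(\RR)/\Ctble$ are trivial, and all
    cardinality-preserving automorphisms of $\SP(\RR)/\Fin$ are trivial outside a countable set. Under
    $\MA_{\aleph_1}$ both conclusions hold, with no assumption of cardinality preservation.
    \item If $\CSN(\mathbf{\Delta}^1_1)>\aleph_1$, then a cardinality-preserving automorphism of
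    $\SP(\RR)/\Fin$ is trivial provided that it is trivial on each countable set.
  \end{enumerate}
\end{theorem*}

Kellner, Shelah and T\u anasie \cite[Theorem 3.1]{KST} later gave a direct proof of a variant of (B), for
$\SP(\lambda)/\SI_\mu$ with $\mu$ regular and $\aleph_0<\mu\le\lambda<2^{\aleph_0}$, assuming
$\MA_\lambda(\sigma\text{-centered})$. Shelah and Stepr\=ans \cite{SS16} showed that, for $\lambda$ between the
continuum and the first inaccessible, an automorphism of $\SP(\lambda)/\Fin$ is trivial outside a set of size
$2^{\aleph_0}$. In the other direction, (C) is not provable in ZFC alone \cite{SS18}, and Po\'or and Zhang
\cite{PZ} have shown that (A) can fail when $2^\kappa$ is replaced by an inaccessible cardinal.

In this paper we derive (A), (B) and (C) from one observation. Fix a representative $\pi^*(A)$ of each
$\pi([A])$, and say that $x$ \emph{matches} $y$ over a family $\SA$ if $x\in A\iff y\in\pi^*(A)$ for all
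$A\in\SA$. Over a family which separates points, matches are unique, so adding one more set to the family cannot
change a match. It can only destroy it. Hence, if $|X|\le 2^\kappa$, it is enough to check that over each family
of $\kappa$ many sets almost every point has \emph{some} match (Lemma \ref{lemma:test}). In the situation of (A),
the local witnesses to triviality supply these matches.

Several ingredients come from earlier work. Recovering a point map from the images of a separating family is a
classical device (see Sikorski \cite{Sikorski}), and is used in both \cite{LM} and \cite{KST}. From \cite{LM} we
also take the use of completeness to discard $\kappa$ many exceptional sets, and the use of Borel sets in (B) and
(C). Matches over countable families are closely related to the invariant $X(\bar A)$ of \cite[Section 5]{LM}.
The saving lies in verifying that the point map induces $\pi$.
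\begin{itemize}
  \item The proof of (A) in \cite{LM} turns the local witnesses into bijections (Lemma 2.2 there), shows that
  the global map almost extends each of them, deduces that it is almost a bijection and so induces a second
  automorphism, and shows that automorphisms which agree on sets of size $\kappa^+$ are equal (Lemma 2.13 there).
  We need no bijections, no second automorphism and no comparison lemma. As a result, the proof works for any
  $\kappa^+$-complete ideal and uses only dense triviality.
  \item The first part of (B) is deduced in \cite{LM} from (A) and a characterization in terms of pairs of
  $Q_B$-sets (Theorem 5.6 there). In \cite{KST} a separation lemma is applied five times, to show that the point
  map is almost a permutation and that it induces $\pi$. We separate one pair of sets, and do not use (A).
  \item In (C), the unmatched points give the required pairs of distinct reals directly. This replaces the tree
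  of nontrivial neighborhoods and the pressing-down argument of \cite{LM}.
\end{itemize}

Section \ref{sec:prelims} contains the definitions. Section \ref{sec:dense} contains the test and the proof of
(A). Sections \ref{sec:ctble} and \ref{sec:fin} prove (B) and (C), and Section \ref{sec:questions} records two
questions. No result of \cite{LM} or \cite{KST} is assumed.

\subsection{Notation}

The letters $\kappa$, $\lambda$ and $\mu$ denote infinite cardinals, $\Fin$ is $\SI_{\aleph_0}$ and $\Ctble$ is
$\SI_{\aleph_1}$. An ideal is \emph{$\kappa^+$-complete} if it is closed under unions of $\kappa$ many sets. The
class of $A$ in the quotient under discussion is $[A]$, and the image of $A$ under $f$ is $f''(A)$. Numbered
references to \cite{LM} and \cite{KST} follow the arXiv versions.

\section{Preliminaries}
\label{sec:prelims}

Throughout, $\SI$ is an ideal on an infinite set $X$, and $\pi$ is an automorphism of $\SP(X)/\SI$. We fix an
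arbitrary \emph{selector} for $\pi$, that is, a map $\pi^*\colon\SP(X)\to\SP(X)$ with $[\pi^*(A)]=\pi([A])$ for
all $A$.

\begin{definition}
  A \emph{witness} for $\pi$ on $Z\subseteq X$ is a function $f\colon W\to Z$, where $W\subseteq X$, such that
  $\pi([A])=[f^{-1}(A)]$ whenever $A\subseteq Z$. If there is one, $\pi$ is \emph{trivial on $Z$}. We call $\pi$
  \emph{trivial} if it is trivial on $X$ and, following \cite{KST}, \emph{densely trivial} if every set outside
  $\SI$ has a subset outside $\SI$ on which $\pi$ is trivial.
\end{definition}

If $f\colon W\to Z$ is a witness, then $[W]=\pi([Z])$. In particular, a witness on $X$ can be extended to have
domain $X$. Since $f^{-1}(A)=f^{-1}(A\cap Z)$, we also have
\begin{equation}
  \label{eq:local}
  f^{-1}(A)\sd(\pi^*(A)\cap W)\in\SI\qquad\text{for every }A\subseteq X.
\end{equation}
This is the only fact needed for Section \ref{sec:dense}.

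\begin{remark}
  For $\SI=\SI_\mu$ the definition agrees with the usual one in terms of bijections, though we never use this.
  Given a witness $f\colon W\to Z$, let $T\subseteq W$ contain exactly one point of each nonempty fiber. As $\pi$
  is onto, there is an $A\subseteq f''(W)$ with $[f^{-1}(A)]=[W\sm T]$. Then $|A|=|f^{-1}(A)\cap T|<\mu$, so
  $[W\sm T]=\pi([A])=0$. Also $Z\sm f''(W)$ has empty preimage, so it is in $\SI_\mu$. Thus $f$ becomes a
  bijection when fewer than $\mu$ points are removed from $W$ and $Z$.
\end{remark}

The next lemma will be used in Sections \ref{sec:ctble} and \ref{sec:fin}.

\begin{lemma}
  \label{lemma:pair}
  Suppose that $\SI=\SI_\mu$ and that $D\subseteq X$ has size at least $\mu$. Then there are $Z\subseteq X$ and
  $W\subseteq D$, both of size $\mu$, with $\pi([Z])=[W]$.
\end{lemma}

\begin{proof}
  Shrink $D$ to have size $\mu$. Take $Z$ of size $\mu$ inside a representative of $\pi^{-1}([D])$, and let
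  $W=\pi^*(Z)\cap D$. Then $[W]=\pi([Z])\ne0$, so $|W|=\mu$.
\end{proof}

\section{Densely trivial automorphisms of $\SP(2^\kappa)/\SI$}
\label{sec:dense}

\begin{definition}
  Let $\SA\subseteq\SP(X)$ and $x,y\in X$. We say that $x$ \emph{matches $y$ over $\SA$} if
  \[
    x\in A\iff y\in\pi^*(A)\qquad\text{for all }A\in\SA.
  \]
  We let $U(\SA)$ be the set of those $y\in X$ which no point matches over $\SA$.
\end{definition}

Note that enlarging $\SA$ can only enlarge $U(\SA)$.

\begin{lemma}
  \label{lemma:test}
  Suppose that $|X|\le2^\kappa$, and that $U(\SA)\in\SI$ whenever $|\SA|\le\kappa$. Then $\pi$ is trivial.
\end{lemma}

\begin{proof}
  Since $X$ injects into $\{0,1\}^\kappa$, some family $\SR$ of at most $\kappa$ sets separates the points of
  $X$. Each $y\in X$ has at most one match over $\SR$. Let $h(y)$ be this match, or any point of $X$ if there is
  none. Now let $A\subseteq X$. If $y$ has a match over $\SR\cup\{A\}$, that match can only be $h(y)$, and so
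  $h(y)\in A\iff y\in\pi^*(A)$. Therefore
  \[
    h^{-1}(A)\sd\pi^*(A)\subseteq U(\SR\cup\{A\})\in\SI.\qedhere
  \]
\end{proof}

\begin{theorem}
  \label{thm:main}
  Suppose that $|X|\le2^\kappa$ and that $\SI$ is $\kappa^+$-complete. Then every densely trivial automorphism
  $\pi$ of $\SP(X)/\SI$ is trivial.
\end{theorem}

\begin{proof}
  If not, Lemma \ref{lemma:test} gives a family $\SA$ of size at most $\kappa$ with $U(\SA)\notin\SI$. Applying
  dense triviality to a representative of $\pi^{-1}([U(\SA)])$, we get a witness $f\colon W\to Z$ with
  $0\ne[W]\le[U(\SA)]$. By $\kappa^+$-completeness, some $y\in W\cap U(\SA)$ avoids the set in \eqref{eq:local}
  for every $A\in\SA$. Then $f(y)$ matches $y$ over $\SA$, a contradiction.
\end{proof}

This proves (A), since $\SI_{\kappa^+}$ is $\kappa^+$-complete and each set outside it has a subset of size
$\kappa^+$.

\begin{remark}
  If $\lambda$ is regular, uncountable and not strongly inaccessible, then $\lambda\le2^\kappa$ for some
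  $\kappa<\lambda$. So for automorphisms of $\SP(\lambda)/\SI_\lambda$, dense triviality (which \cite{KST}
  studies for inaccessible $\lambda$) is then the same as triviality.
\end{remark}

\section{Automorphisms of $\SP(\RR)/\Ctble$}
\label{sec:ctble}

Given a countable family $\SA=\set{A_n}{n<\omega}$, define $t,s\colon X\to2^\omega$ by
\[
  t(x)(n)=1\iff x\in A_n,\qquad s(y)(n)=1\iff y\in\pi^*(A_n).
\]
Then $x$ matches $y$ over $\SA$ exactly when $t(x)=s(y)$. In particular, $t''(X)$ and $s''(U(\SA))$ are disjoint.

\begin{lemma}
  \label{lemma:borel}
  If $\SI$ is closed under countable unions, then $\pi([t^{-1}(B)])=[s^{-1}(B)]$ for every Borel set
  $B\subseteq2^\omega$.
\end{lemma}

\begin{proof}
  For $B=\set{p}{p(n)=1}$ this is the definition of $t$ and $s$. The equation passes to complements. It also
  passes to countable unions, since these give suprema in $\SP(X)/\SI$, and automorphisms preserve suprema.
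\end{proof}

A subset of $2^\omega$ is a \emph{$Q_B$-set} if all of its subsets are relatively Borel, and $\zz$ is the least
size of a subset of $2^\omega$ without this property. By a theorem of Silver (see \cite{MS}), $\MA_\mu$, even for
$\sigma$-centered posets only, implies that every subset of a set of at most $\mu$ reals is relatively
$G_\delta$, and hence that $\mu<\zz$. So the next theorem contains both the first part of (B) and
\cite[Theorem 3.1]{KST}.

\begin{theorem}
  \label{thm:ctble}
  Suppose that $|X|\le2^{\aleph_0}$, $\cf\mu>\omega$ and $\mu<\zz$. Then every automorphism $\pi$ of
  $\SP(X)/\SI_\mu$ is trivial.
\end{theorem}

\begin{proof}
  If not, Lemma \ref{lemma:test} gives a countable $\SA$ with $|U(\SA)|\ge\mu$. By Lemma \ref{lemma:pair} there
  are $Z\subseteq X$ and $W\subseteq U(\SA)$ of size $\mu$ with $\pi([Z])=[W]$. The sets $t''(Z)$ and $s''(W)$
  are disjoint and their union is a $Q_B$-set, so some Borel set $B$ contains the first and misses the second.
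  Thus $W\cap s^{-1}(B)=\emptyset$, while by Lemma \ref{lemma:borel}
  \[
    0\ne[W]=\pi([Z])\le\pi([t^{-1}(B)])=[s^{-1}(B)],
  \]
  a contradiction.
\end{proof}

\begin{remark}
  For $\mu=\aleph_1$, \cite[Corollary 5.8]{LM} assumes only that $Q_B$-sets of size $\aleph_1$ exist and are
  closed under unions of two. The same proof covers this hypothesis. Having chosen $Z$ and $W$, take a bijection
  $e$ from $Z$ onto a $Q_B$-set, add the sets $\set{x\in Z}{e(x)(n)=1}$ to $\SA$, and redefine $t$ and $s$
  accordingly. We still have $W\subseteq U(\SA)$. Every subset of $Z$ is now of the form $Z\cap t^{-1}(B)$ with
  $B$ Borel, so by Lemma \ref{lemma:borel} every subset of $W$ is of the form $W\cap s^{-1}(B)$ up to a countable
  set. As countable sets of reals are Borel, $t''(Z)$ and $s''(W)$ are $Q_B$-sets, the first of size $\aleph_1$.
  Either $s''(W)$ is countable or the union of the two is a $Q_B$-set, and in both cases a Borel set separates
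  them.
\end{remark}

\section{Automorphisms of $\SP(\RR)/\Fin$}
\label{sec:fin}

In this section $\aleph_1\le|X|\le2^{\aleph_0}$, $\pi$ is an automorphism of $\SP(X)/\Fin$, and brackets denote
classes modulo $\Fin$. We say that $\pi$ \emph{preserves countability} if $\pi^*(A)$ is countable exactly when
$A$ is. This holds if $\pi$ is \emph{cardinality-preserving}, that is, if each $\pi([A])$ has a representative of
size $|A|$. When $\pi$ preserves countability, it maps the ideal $\Ctble/\Fin$ onto itself, so $\pi^*$ is also a
selector for an automorphism $\bar\pi$ of $\SP(X)/\Ctble$.

The following lemma corresponds to \cite[Theorem 3.3]{LM}. In place of the transfinite recursion used there, we
use a maximality argument of the kind familiar from Frol\'\i k's fixed point theorem \cite{Frolik}.

\begin{lemma}
  \label{lemma:descent}
  If $\pi$ preserves countability and $\bar\pi$ is trivial, then $\pi$ is trivial on a cocountable set. If in
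  addition $\pi$ is trivial on each countable set, then $\pi$ is trivial.
\end{lemma}

\begin{proof}
  Fix $h\colon X\to X$ such that $\pi^*(A)\sd h^{-1}(A)$ is countable for all $A$. By Zorn's Lemma there is a
  maximal family of pairs $(Z_i,W_i)$ $(i\in J)$ of countably infinite subsets of $X$ such that the $W_i$ are
  pairwise disjoint and
  \[
    \pi([Z_i])=[W_i],\qquad Z_i\cap h''(W_j)=\emptyset\qquad\text{for all }i,j\in J.
  \]
  Let $E=\bigcup_iZ_i$. Each $W_i$ meets the countable set $\pi^*(E)\sm h^{-1}(E)$, so $J$ is countable. Hence
  $C=E\cup\bigcup_ih''(W_i)$ is countable, and $V=X\sm(\pi^*(C)\cup h^{-1}(C))$ is cocountable.

  We claim that $(V\cap\pi^*(A))\sm h^{-1}(A)$ is finite for every $A$. Otherwise, apply Lemma \ref{lemma:pair}
  to this set to get a pair $(Z,W)$. Then $h''(W)$ misses $A\cup C$; in particular $W$ misses every $W_i$. Also
  $[W]\le\pi([A\sm C])$, so after removing finitely many points we have $Z\subseteq A\sm C$. Thus $(Z,W)$ can be
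  added to the family, contrary to maximality.

  The claim, applied to $A$ and to $X\sm A$, gives $[V\cap\pi^*(A)]=[V\cap h^{-1}(A)]$. Choose $S$ with
  $\pi([S])=[V]$. Then $S$ is cocountable, and the restriction of $h$ to $V\cap h^{-1}(S)$ is a witness on $S$.
  If there is also a witness on $X\sm S$, then the two domains have finite intersection. Once that is removed,
  the union of the two functions is a witness on $X$.
\end{proof}

This gives the form of (A) that is used together with \cite{SS16}; see \cite[Remark 3.5]{LM} and \cite{PZ}.

\begin{corollary}
  If $\pi$ is trivial on each set of size $\aleph_1$, then $\pi$ is trivial.
\end{corollary}

\begin{proof}
  By restricting witnesses, $\pi$ is trivial on each countable set too. A witness $f\colon W\to Z$ has finite
  fibers and omits only finitely many points of $Z$, so $|W|=|Z|$ when $Z$ is infinite. It follows that $\pi$
  preserves countability. Now apply Theorem \ref{thm:main} to $\bar\pi$, and then Lemma \ref{lemma:descent}.
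\end{proof}

The next theorem completes (B). That $\MA_{\aleph_1}$ yields preservation of countability follows from Balcar and
Frankiewicz \cite{BF}; we include the standard argument.

\begin{theorem}
  \label{thm:fin}
  Suppose either that $\zz>\aleph_1$ and $\pi$ preserves countability, or that $\MA_{\aleph_1}$ holds. Then $\pi$
  is trivial on a cocountable set.
\end{theorem}

\begin{proof}
  In the first case, apply Theorem \ref{thm:ctble} to $\bar\pi$, and then Lemma \ref{lemma:descent}. In the
  second case $\zz>\aleph_1$, so we need only check that $\pi$ preserves countability. If it does not, then a
  restriction of $\pi$ or $\pi^{-1}$ gives an isomorphism from $\SP(\omega\times\omega_1)/\Fin$ onto
  $\SP(\omega)/\Fin$. Let $c_n$ and $r_\alpha$ represent the images of $\{n\}\times\omega_1$ and
  $\omega\times\{\alpha\}$. Each $c_n\cap r_\alpha$ is finite. Under $\MA_{\aleph_1}$ any $\aleph_1$ members of
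  $\omega^\omega$ are eventually dominated by a single one, so there is a $g\in\omega^\omega$ such that, for each
  $\alpha$, $c_n\cap r_\alpha\subseteq g(n)$ for all large $n$. The set $\bigcup_n(c_n\sm g(n))$ almost contains
  each $c_n$ and has finite intersection with each $r_\alpha$. It therefore corresponds to a cocountable subset
  of $\omega\times\omega_1$ having finite intersection with each $\omega\times\{\alpha\}$, which is impossible.
\end{proof}

We turn to (C). Given sequences $a,b\colon\omega\to2^\omega$, say that a set $B$ \emph{splits} $(a,b)$ if it
contains exactly one of $a(n)$ and $b(n)$ for infinitely many $n$.

\begin{definition}[{\cite[Definition 4.1]{LM}}]
  \label{def:csn}
  The cardinal $\CSN(\mathbf{\Delta}^1_1)$ is the least size of a family $\SF$ of pairs of such sequences with
  the following properties, or $(2^{\aleph_0})^+$ if there is no such family.
  \begin{enumerate}[(i)]
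    \item If $(a,b)\in\SF$, then $a(n)\ne b(n)$ for all $n$, and the ranges of $a$ and $b$ have dense union.
    \item Distinct second coordinates of members of $\SF$ have disjoint ranges.
    \item Each Borel set splits fewer than $|\SF|$ members of $\SF$.
  \end{enumerate}
\end{definition}

\begin{theorem}
  Suppose that $\pi$ preserves countability, is trivial on each countable set, and is not trivial. Then
  $\CSN(\mathbf{\Delta}^1_1)\le\aleph_1$.
\end{theorem}

\begin{proof}
  By Lemma \ref{lemma:descent}, $\bar\pi$ is not trivial, so Lemma \ref{lemma:test} gives a countable $\SA$ for
  which $U=U(\SA)$ is uncountable. Enlarge $\SA$ so that it separates points, and define $t$ and $s$ as in
  Section \ref{sec:ctble}. By Lemma \ref{lemma:borel} for $\bar\pi$,
  \begin{equation}
    \label{eq:error}
    \pi^*(t^{-1}(B))\sd s^{-1}(B)\quad\text{is countable for each Borel set }B.
  \end{equation}
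  Since $t$ is injective, taking $B$ to be a singleton shows that $s$ has countable fibers. So $s''(U)$ is
  uncountable. Its set $K$ of condensation points is homeomorphic to $2^\omega$ and contains all but countably
  many points of $s''(U)$. We build a family as in Definition \ref{def:csn}, with $K$ in place of $2^\omega$.

  By \eqref{eq:error}, we may remove countably many points from $U$ to arrange that
  $U\subseteq s^{-1}(K)\cap\pi^*(t^{-1}(K))$. Every nonempty relatively open subset of $K$ still contains
  uncountably many points of $s''(U)$. So we can choose $y_{\alpha,n}\in U$ $(\alpha<\omega_1,\ n<\omega)$ such
  that the points $b_\alpha(n)=s(y_{\alpha,n})$ are all distinct and each $b_\alpha$ has range dense in $K$.

  Let $W_\alpha=\set{y_{\alpha,n}}{n<\omega}$, and take $Z_\alpha\subseteq t^{-1}(K)$ with
  $\pi([Z_\alpha])=[W_\alpha]$. As $Z_\alpha$ is countable, there is a witness $f_\alpha$ on $Z_\alpha$, and
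  after a finite change its domain is $W_\alpha$. Put $a_\alpha(n)=t(f_\alpha(y_{\alpha,n}))\in K$. Then
  $a_\alpha(n)\ne b_\alpha(n)$, because $y_{\alpha,n}$ has no match. So the $\aleph_1$ many pairs
  $(a_\alpha,b_\alpha)$ satisfy (i) and (ii).

  For (iii), let $B\subseteq K$ be Borel. For all but countably many $\alpha$, $W_\alpha$ misses the set in
  \eqref{eq:error}. For each such $\alpha$, \eqref{eq:local} gives, for all but finitely many $n$,
  \[
    a_\alpha(n)\in B\iff y_{\alpha,n}\in\pi^*(t^{-1}(B))\iff b_\alpha(n)\in B,
  \]
  so $B$ does not split $(a_\alpha,b_\alpha)$.
\end{proof}

\section{Open questions}
\label{sec:questions}

Larson and McKenney ask whether $\SP(\omega_1)/\Ctble$ can have a nontrivial automorphism
\cite[Remark 5.7]{LM}. By Lemma \ref{lemma:test} and the proof of Theorem \ref{thm:main}, their question takes
the following form.

\begin{question}
  Can there be an automorphism of $\SP(\omega_1)/\Ctble$ and a countable family over which uncountably many
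  points have no match?
\end{question}

A positive answer to \cite[Question 2(e)]{LM} would also settle the next question.

\begin{question}
  Does the conclusion of Theorem \ref{thm:fin} follow from $\zz>\aleph_1$ alone?
\end{question}

\end{document}
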